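\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}

\begin{document}

\title{The double centraliser theorem for tensor powers of simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

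\begin{abstract}
Let $G$ be a simple, simply connected algebraic group in characteristic $p$ greater than the Coxeter number. We determine all simple modules $V=L(\lambda)$ for which the double centraliser theorem holds on $V^{\ot r}$ for large $r$. If $V$ is not a Frobenius twist, this happens precisely when $\lambda$ is restricted or no coordinate of $\lambda$ is divisible by $p$. In all other cases the theorem fails for every large $r$. The modules involved are in general not tilting. The proof gives scheme-theoretic equations for the closure of the image of $G$ in $\mathbb P(\End(V))$.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper $K$ is an algebraically closed field of characteristic $p>0$, and modules are rational and finite dimensional. Let $A$ be a module for an algebraic group $H$. The \emph{enveloping algebra} $\E(A)$ is the span of the image of $H$ in $\End(A)$. It lies in the algebra $\E''(A)$ of all endomorphisms that commute with $\End_H(A)$, and the \emph{double centraliser theorem} holds for $A$ if $\E(A)=\E''(A)$. The letter $G$ stands for a simple, simply connected group over $K$ with Coxeter number $h$. Its simple module of highest weight $\lambda=\sum\lambda_i\omega_i$ is $L(\lambda)$, and $\lambda$ is \emph{restricted} if all $\lambda_i<p$.

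Over $\mathbb C$, complete reducibility gives the double centraliser theorem for every module of a reductive group. Brauer \cite{Br} and Weyl \cite{Wey} used this to find equations for the classical groups and their enveloping algebras. In characteristic $p$ the theorem is known for the tensor powers of the natural module of the general linear group \cite{Gr}, the symplectic group \cite{Oe,DDH,Ta} and, for $p\ne2$, the orthogonal group \cite{DH}, and for mixed tensors \cite{DDS}. All these modules are tilting. The ring-theoretic approach of \cite{KSX} led to the theorem of Hu and Xiao \cite{HX} that every faithful tilting module for a quasi-hereditary algebra with a simple preserving duality has the double centraliser property. Simple modules, however, are usually not tilting, and then in general not even the dimension of $\End_G(V^{\ot r})$ is known. We are not aware of an earlier general result on what remains of the theorem of Brauer and Weyl for such modules.

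We answer this question for $p>h$ and large $r$. A Frobenius twist does not change the image of $G$, so we may assume that some $\lambda_i$ is prime to $p$. Theorems~\ref{t.yes} and~\ref{t.no} then say the following.

\medskip
\emph{Let $p>h$. If $\lambda$ is restricted, or if no $\lambda_i$ is divisible by $p$, then the double centraliser theorem holds for $L(\lambda)^{\ot r}$ for all large $r$. Otherwise it fails for all large $r$.}
\medskip

Examples at the end show that the first assertion is false for $r=2$, and false without a hypothesis on $p$. We do not claim that the bound $p>h$ is optimal, and we obtain no explicit bound for $r$.

We follow Tange \cite{Ta} in deducing the double centraliser theorem from a statement about the ideal of the group. For the symplectic group that statement came from bases of bideterminants. Here we argue locally, near the projection $e$ of $V$ onto its highest weight line, as in the local structure theory of group embeddings \cite{BLV,Ti,BGMR}. Section~\ref{s.ideal} makes this reduction. Section~\ref{s.inv} contains the main new step: the invariants of a Levi subgroup $L$ in tilting $G$-modules can all be obtained from $e$ by multilinear $G$-equivariant operations. This supplies enough intertwiners of $V^{\ot r}$ without any knowledge of its structure. In Section~\ref{s.levi} we prove a double centraliser theorem, in all degrees, for the first layer of the nilradical of a parabolic subalgebra. Sections~\ref{s.yes} and~\ref{s.no} prove the two halves of the classification.

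\section{The ideal of the group and its tensor covariants}\label{s.ideal}

Let $V$ be a module for an algebraic group $H$. Let $M$ be the closure in $\End(V)$ of the scalar multiples of the elements of $H$, with its reduced structure, and let $\mathcal I=\bigoplus\mathcal I_r$ be its ideal. Let $\wt{\mathcal I}_r\subseteq\mathcal I_r$ be the span of the entries of the matrices
\[X^{\ot r}\phi-\phi X^{\ot r},\qquad \phi\in\End_H(V^{\ot r}),\]
considered as functions of $X\in\End(V)$. Replacing $\phi$ by $\phi\ot1$ shows that $\wt{\mathcal I}=\bigoplus\wt{\mathcal I}_r$ is an ideal. It defines a closed submonoid scheme $\wt M\supseteq M$ of $\End(V)$. We consider points with values in an arbitrary commutative $K$-algebra $\Lambda$. Part (i) of the next lemma is Weyl's observation; compare \cite[Prop.~1]{Ta} and \cite{Oe}.

\begin{lemma}\label{l.ideal}
\begin{enumerate}[(i)]
\item The double centraliser theorem holds for $V^{\ot r}$ if and only if $\wt{\mathcal I}_r=\mathcal I_r$.
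\item Let $V$ be simple and let $v\in V$, $v^*\in V^*$ be nonzero. Assume that, for all $\Lambda$, every $X\in\wt M(\Lambda)$ with $\la v^*,Xv\ra=1$ lies in $M(\Lambda)$. Then the double centraliser theorem holds for $V^{\ot r}$ for all large $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The permutations of the factors are $H$-endomorphisms. So $\E(V^{\ot r})$ and $\E''(V^{\ot r})$ lie in the space of symmetric tensors in $\End(V)^{\ot r}$. The dual of this space is the space of forms of degree $r$ on $\End(V)$, and their annihilators in it are $\mathcal I_r$ and $\wt{\mathcal I}_r$.

(ii). Both schemes are stable under scalars and under $H\times H$. So they agree wherever a translate of $X\mapsto\la v^*,Xv\ra$ is invertible. These translates span $\End(V)^*$, since $V$ is simple. Thus the finitely generated graded module $\mathcal I/\wt{\mathcal I}$ is supported at the origin, and it is finite dimensional.
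\end{proof}

From now on, except in the last remark, we assume that $p>h$. We use \cite{Jan} as a general reference. Fix a maximal torus $T$ of $G$, with root system $R$, positive roots $R^+$, simple roots $\alpha_i$ ($i\in I$) and half sum of positive roots $\rho$. For $J\subseteq I$ we write $G_J$ for the standard Levi subgroup, and $\N J$, $\Z J$ for the spans of the $\alpha_j$, $j\in J$. The prime $p$ divides neither the order of the Weyl group nor the determinant of the Cartan matrix. The Lie algebra $\g$ is simple and is a tilting module, and $[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}$ whenever $\alpha,\beta,\alpha+\beta\in R$. We normalise the inner product by $(\alpha,\alpha)=2$ for short $\alpha$. We choose a nondegenerate invariant form on $\g$ and root vectors $x_\alpha$ such that $(x_\alpha,x_{-\alpha})=1$ and $[x_\alpha,x_{-\alpha}]$ acts on vectors of weight $\mu$ by $(\mu,\alpha)$.

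Let $V=L(\lambda)$, where
\[S=\{i\in I\mid p\nmid\lambda_i\}\ne\emptyset.\]
The \emph{degree} of an element of $\Z I$ is the sum of its coefficients at the $\alpha_i$, $i\in S$. This gives sets of roots $R(d)$ and a grading $\g=\bigoplus_{|d|<h}\g(d)$. Put $L=G_{I\setminus S}$. Let $U$ and $U^-$ be the unipotent groups belonging to the roots of positive and negative degree. Their Lie algebras $\fu$ and $\fu^-$ are generated by $\g(1)$ and $\g(-1)$. Let $V(d)$ be the sum of the weight spaces $V_\mu$ with $\lambda-\mu$ of degree $d$. Choose $v\in V_\lambda$ and $v^*\in(V^*)_{-\lambda}$ with $\la v^*,v\ra=1$, and put $e=v\ot v^*\in\End(V)$.

The stabiliser of $Kv$ in $\g$ is a standard parabolic subalgebra that contains no $x_{-\alpha_i}$ with $i\in S$. So
\begin{equation}\label{e.inj}
x\mapsto xv\ \text{ is injective on }\fu^-.
\end{equation}
By the graded Nakayama lemma, $u\mapsto uv$ is therefore a closed immersion $U^-\to V$. If $\lambda$ is restricted, then $V$ is a simple $\g$-module by Curtis' theorem, so
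\begin{equation}\label{e.gen}
V(0)=Kv,\qquad V(d+1)=\g(-1)V(d),\qquad V(d+1)^*=\g(1)V(d)^*.
\end{equation}

A $G$-homomorphism $\End(V)^{\ot m}\to A$, $m\ge0$, can be evaluated at $Y^{\ot m}$. We call the resulting map on the hyperplane $\{Y\in\End(V)\mid\tr Y=1\}$ a \emph{tensor covariant} with values in $A$. Multiplying by the trace increases $m$ without changing this map. So tensor covariants are closed under linear combinations, tensor products and composition with $G$-homomorphisms. We call an element of $A$ \emph{accessible} if it is the value at $e$ of a tensor covariant. In particular, accessible linear maps between $G$-modules include the $G$-homomorphisms and are closed under linear combinations, composition, tensor products and transposition.

\begin{lemma}\label{l.key}
Let $X\in\wt M(\Lambda)$ with $\la v^*,Xv\ra=1$, and let $\Phi$ be a tensor covariant with values in $\End(V^{\ot r})$. Then
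\[X^{\ot r}\,\Phi(eX)=\Phi(Xe)\,X^{\ot r},\]
and $\Phi(eX)-\Phi(e)$ is a sum of terms with weights in $\N I\setminus\{0\}$.
\end{lemma}

\begin{proof}
We have $\Phi(Y)=\tr'\big(\phi\,(1\ot Y^{\ot m})\big)$ for some $\phi\in\End_G(V^{\ot(r+m)})$, where $\tr'$ is the trace over the last $m$ factors. Applying $\tr'$ to
\[X^{\ot(r+m)}\phi\,(1\ot e^{\ot m})=\phi\,X^{\ot(r+m)}(1\ot e^{\ot m})\]
gives the first assertion. The second holds because $eX-e$ is a sum of terms with such weights.
\end{proof}

\section{Invariants of the Levi subgroup}\label{s.inv}

We recall some facts about the induced modules $\nabla(\mu)$ and the indecomposable tilting modules $T(\mu)$ of a connected reductive group; see \cite[II.4, II.5, II.E]{Jan} and \cite[\S1]{Don}. We write $A\mid B$ if $A$ is isomorphic to a direct summand of $B$.

\begin{enumerate}[(T1)]
\item Tilting modules are closed under duals, tensor products, direct summands and restriction to Levi subgroups. If $\mu$ is a maximal weight of a tilting module $A$, then $T(\mu)\mid A$. So $T(\mu)\mid A$ and $T(\nu)\mid B$ imply $T(\mu+\nu)\mid A\ot B$.
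\item Modules with a good filtration are closed under tensor products. If $B$ has a good filtration, then $\Ext^1(A,B)=0$ for all tilting $A$. If moreover $B$ has highest weight $\mu$, of multiplicity one, then a nonzero homomorphism $B\to\nabla(\mu)$ is onto and its kernel has a good filtration.
\item Let $A$ be tilting with highest weight $\kappa$, and let $A^J$ be the sum of its weight spaces with weights in $\kappa-\N J$. Then $A^J$ is tilting for the Levi subgroup of $J$, and $T(\kappa)^J$ is the indecomposable tilting module $T_J(\kappa)$. Consequently $T_J(\mu)\mid A^J$ implies $T(\mu)\mid A$.
\item If all dominant weights $\mu$ of $A$ satisfy $\la\mu+\rho,\alpha^\vee\ra\le p$ for all roots $\alpha$, then $A$ is a direct sum of simple tilting modules, with the same multiplicities as in characteristic zero. The same holds for polynomial $\GL_m$-modules of degree $<p$.
\end{enumerate}

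\begin{lemma}\label{l.grading}
The projections of $\g$ onto the spaces $\g(d)$ are accessible.
\end{lemma}

\begin{proof}
Call $\Sigma\subseteq R$ accessible if the $T$-equivariant projection of $\g$ onto $\bigoplus_{\alpha\in\Sigma}\g_\alpha$ is accessible. Such sets are closed under unions, differences and $\Sigma\mapsto-\Sigma$. The endomorphism $C$ of $\g$ given by
\[(x,Cy)=\tr(xye)-\tr(xe)\tr(ye)\]
is accessible. It kills ${\rm Lie}(T)$ and, for $\alpha\in R^+$, it kills $x_\alpha$ and multiplies $x_{-\alpha}$ by $(\lambda,\alpha)$. Taking $C^{p-1}$ we see that $\Sigma_0=\{\alpha\in R^+\mid p\nmid(\lambda,\alpha)\}$ is accessible. This set contains $R(1)$ and does not meet $R(0)$.

We claim that $(\Sigma+\Sigma')\cap R$ is accessible if $\Sigma,\Sigma'\subseteq R^+$ are. The projection $Q$ of $\g\ot\g$ onto the span of the $x_\alpha\ot x_\beta$ with $(\alpha,\beta)\in(\Sigma\times\Sigma')\cup(\Sigma'\times\Sigma)$ is accessible. Let $b:\g\ot\g\to\g$ be the bracket and $b^*$ its adjoint. Then $bQb^*$ is accessible, and it kills ${\rm Lie}(T)$ and the negative root spaces. Its eigenvalue on $x_\gamma$, $\gamma\in R^+$, is the sum, over those of the above pairs with $\alpha+\beta=\gamma$, of
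\[(x_\gamma,[x_{-\alpha},x_{-\beta}])\,([x_\alpha,x_\beta],x_{-\gamma}).\]
By invariance of the form, this term is minus the eigenvalue of $\ad x_\gamma\ad x_{-\gamma}$ on $x_\alpha$. So it equals $-\frac12(\gamma,\gamma)\,n(\alpha)$, where
\[n(\alpha)=\sum_{k\ge0,\ \alpha+k\gamma\in R}\la\alpha+k\gamma,\gamma^\vee\ra.\]
The integer $n(\alpha)$ is positive, as $\alpha-\gamma$ is a root. Since $\gamma^\vee$ sums to zero over a full $\gamma$-string, we have $n(\alpha)=n(\beta)$ and
\[\sum_{\alpha\in R^+,\ \gamma-\alpha\in R^+}n(\alpha)=\sum_{\alpha\in R^+\setminus\{\gamma\}}\la\alpha,\gamma^\vee\ra=2\la\rho,\gamma^\vee\ra-2\le2(h-2).\]
The eigenvalue is therefore $-(\gamma,\gamma)m$ for an integer $0\le m\le h-2$, and $m>0$ if and only if $\gamma\in\Sigma+\Sigma'$. So $(bQb^*)^{p-1}$ is the required projection.

Applying the claim repeatedly to $\Sigma_0$, we find that the set $\Sigma$ of all roots of positive degree is accessible. Then so are $R(1)=\Sigma\setminus(\Sigma+\Sigma)$ and, inductively, $R(d+1)=(R(1)+R(d))\cap R$. This gives the projections for $d\ne0$, and hence also the one for $d=0$.
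\end{proof}

\begin{lemma}\label{l.summand}
There is a weight $\nu=\sum_{i\in S}m_i\omega_i$, with all $m_i>0$, such that $T(\nu)$ is a direct summand of a tensor power of $\g$.
\end{lemma}

\begin{proof}
By (T1) it is enough to find, for each $i$, some $m,k>0$ with $T(m\omega_i)\mid\g^{\ot k}$. Put $J=I\setminus\{i\}$ and $Y=\g^J=T_J(\theta)$, where $\theta$ is the highest root. For a root $\alpha$ of $G_J$ we have $\la\theta,\alpha^\vee\ra\le2$ and $\la\rho,\alpha^\vee\ra\le h-2$. So $\theta$ lies in the open fundamental alcove of the derived group $H$ of $G_J$.

By \cite{GM,AP}, the indecomposable tilting $H$-modules with highest weight outside this alcove span an ideal in the split Grothendieck ring of tilting modules. The quotient is a commutative fusion ring whose basis consists of the remaining ones. When this basis is made orthonormal, multiplication by $Y^*$ is adjoint to multiplication by $Y$, so the latter is a normal operator. The basis elements that occur in positive powers of $Y$ span a subspace stable under $Y$, hence under $Y^*$. As $1$ occurs in $Y^*Y$, it occurs in some $Y^k$, $k>0$.

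Thus $(\g^{\ot k})^J=Y^{\ot k}$ has a one-dimensional summand. Its weight is a multiple $m\omega_i$ that lies in $k\theta-\N J$, so $m>0$. Now apply (T3).
\end{proof}

In characteristic zero the next result would follow from complete reducibility and the fact that the orbit of $e$ is closed; compare \cite{Sch}.

\begin{proposition}\label{p.acc}
\begin{enumerate}[(i)]
\item Every $L$-invariant element of a tilting $G$-module is accessible.
\item If $S=I$, then every $T$-invariant element of any $G$-module is accessible.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). Let $Q=T(\nu)$ be as in Lemma~\ref{l.summand}. Choose $t\in Q_\nu$ and $t^*\in(Q^*)_{-\nu}$ with $\la t^*,t\ra=1$. The part of $Q$ of highest degree is $Q^{I\setminus S}=Kt$. So $t\ot t^*\in\End(Q)$ is accessible by Lemma~\ref{l.grading}.

The weight $\nu$ is a character of $P=LU$ and of $P^-=LU^-$. Let $\mathcal L$ be the line bundle on $G/P\times G/P^-$ whose sections are the functions $f$ on $G\times G$ with $f(g_1y_1,g_2y_2)=\nu(y_1)\nu(y_2)^{-1}f(g_1,g_2)$ for $y_1\in P$, $y_2\in P^-$. Evaluation at $(g_1t\ot g_2t^*)^{\ot m}$ defines a homomorphism
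\[\big(\End(Q)^{\ot m}\big)^*\longrightarrow H^0(\mathcal L^m)=\nabla(m\nu^*)\ot\nabla(m\nu),\]
where $\nu^*$ is the highest weight of $Q^*$. By (T2) it is onto and its kernel has a good filtration. The invariant section $\sigma=\la g_2t^*,g_1t\ra$ of $\mathcal L$ is nonzero precisely on the open orbit $G/L$, by the Bruhat decomposition.

Let $A$ be tilting and $a\in A^L$. For large $m$ the product of $\sigma^m$ and the map $gL\mapsto ga$ extends to an element of $(H^0(\mathcal L^m)\ot A)^G$. By (T2) this lifts to a $G$-homomorphism $\End(Q)^{\ot m}\to A$. Evaluating at the base point, we see that it maps $(t\ot t^*)^{\ot m}$ to $a$. So $a$ is accessible.

(ii). Let $a\in A^T$ and let ${\rm St}$ be the Steinberg module of highest weight $(p^n-1)\rho$. For large $n$, the tensor identity and Kempf's vanishing theorem show that ${\rm St}\ot A$ and ${\rm St}\ot A^*$ have good filtrations. So $A\ot\End({\rm St})$ is tilting. If $\pi$ is the projection of ${\rm St}$ onto its highest weight line, then $a\ot\pi$ is accessible by (i). Now apply $1\ot\tr$.
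\end{proof}

\section{A double centraliser theorem for Levi subgroups}\label{s.levi}

Call a tilting module $A$ \emph{complete} if $T(\mu)\mid A$ whenever $\nabla(\mu)$ is a factor in a good filtration of $A$. These $\mu$ are the highest weights of the constituents of the corresponding module in characteristic zero. Direct sums and outer tensor products of complete modules are complete. The next lemma is a variant of the results of \cite{KSX,HX} in which the set of these $\mu$ need not be saturated. Its proof is close to the construction of cellular bases in \cite{AST}.

\begin{lemma}\label{l.complete}
The double centraliser theorem holds for a complete tilting module $A$ of a connected reductive group $H$.
\end{lemma}

\begin{proof}
The dual of $\E''(A)$ is the quotient $C$ of $A^*\ot A$ by the elements $\phi^*y^*\ot y-y^*\ot\phi y$ with $\phi\in\End_H(A)$. We must show that the matrix coefficient map $c:C\to K[H]$ is injective.

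Let $T_j=T(\mu_j)$ be the distinct indecomposable summands of $A$, numbered so that $\mu_i<\mu_j$ implies $i<j$. Let $C_j\subseteq C$ be the sum of the images of the $T_i^*\ot T_i$, $i\le j$. The last $C_j$ is $C$. By completeness, the kernel of $T_j\to\nabla(\mu_j)$ is filtered by modules $\nabla(\mu_i)$ with $i<j$. So by (T2) it is a sum of images of modules $T_i$ with $i<j$. The same holds for the duals. Therefore $C_j/C_{j-1}$ is a quotient of the $H\times H$-module $\nabla(\mu_j^*)\ot\nabla(\mu_j)$.

This module has a simple socle, which contains the product of the vectors of weights $-\mu_j$ and $\mu_j$. The corresponding matrix coefficient of $T_j$ is nonzero. It is not in $c(C_{j-1})$, since $\mu_j$ is not a weight of any $T_i$ with $i<j$. So $C_j/C_{j-1}\to K[H]/c(C_{j-1})$ is injective for all $j$.
\end{proof}

The next proof adapts to tilting modules a reduction to Levi subgroups that is known in characteristic zero; see \cite{CM,DeC}.

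\begin{lemma}\label{l.min}
Let $H$ be semisimple with Weyl group of order prime to $p$. Let $\kappa$ be dominant, $\omega$ minuscule and $Y=T(\omega)$. If $T(\mu)\mid A$ for all dominant $\mu\le\kappa$, then $T(\nu)\mid A\ot Y$ for all dominant $\nu\le\kappa+\omega$.
\end{lemma}

\begin{proof}
Put $J=\{j\mid\la\nu,\alpha_j^\vee\ra=0\}$, let $w_J$ be the longest element of the Weyl group of $J$, and put $\mu=\nu-w_J\omega$. Then $\mu$ is dominant, since $\omega$ is minuscule. We have
\[\kappa-\mu=(\kappa+\omega-\nu)-(\omega-w_J\omega)=\beta+\gamma,\]
where $\beta$ is a sum of simple roots outside $J$ and $\gamma\in\Z J$. The weight $\mu+\gamma=\kappa-\beta$ is dominant for $J$. On each component of $J$ the weight $\mu$ is minuscule or zero, so it is the least $J$-dominant weight in $\mu+\Z J$. Hence $\gamma\in\N J$ and $\mu\le\kappa$.

Now $(T(\mu)\ot Y)^J=K_\nu\ot(Y^J)^*\ot Y^J$. This has $K_\nu$ as a summand, because $\dim Y^J$ divides the order of the Weyl group. By (T3), $T(\nu)\mid T(\mu)\ot Y$.
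\end{proof}

\begin{proposition}\label{p.levi}
For every $d\ge0$ the $L$-module $\g(-1)^{\ot d}$ is a complete tilting module. So the double centraliser theorem holds for it.
\end{proposition}

\begin{proof}
We have $\g(-1)=\bigoplus_{i\in S}Y_i$, where $Y_i$ is spanned by the $x_{-\alpha}$ with $\alpha\in\alpha_i+\N(I\setminus S)$. In characteristic zero $Y_i$ is simple of highest weight $-\alpha_i$; see e.g.\ \cite{ABS}. It is tilting by (T1), so it is a simple tilting module here too. A tensor product of modules $Y_i$ is an outer tensor product of a central character and of modules for the simple factors $H$ of $L$. So we may treat one such $H$ at a time.

If all the $-\alpha_i$ are minuscule or zero on $H$, then Lemma~\ref{l.min} and induction give the result. Otherwise $H$ has a short root and is adjacent to a long root $\alpha_i$, $i\in S$. The Dynkin diagrams leave the following five cases. We use (T1) without comment.

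\smallskip
(a) \emph{$H$ is of type $B_m$, $m\ge1$, $2m+1<p$, and the module is $N^{\ot d}$, where $N$ is the orthogonal module.} This occurs in type $B_n$. In characteristic zero each constituent belongs to a partition of some $d-2f$, $f\ge0$, with columns of lengths $c\le2m+1$. Its highest weight is the sum of the highest weights of the corresponding $\bigwedge^cN$; see \cite[Ch.~V]{Wey}. Now use that $\bigwedge^cN\mid N^{\ot c}$ and $K\mid N^{\ot2}$.

\smallskip
(b) \emph{$H=\SL_m$, $2m<p$, and the module is $Y^{\ot d}\ot(E^*)^{\ot d'}$, where $E=K^m$ and $Y=S^2E$.} This occurs in types $C_n$ and $F_4$. We work with $\GL_m$. Write the highest weight of a constituent as $\nu^++\nu^-$, separating its positive and negative entries. By Pieri's rule, $\nu^+$ has size at most $2d$ and at most $d$ parts. By Lemma~\ref{l.min}, $T(\nu^-)$ is a summand of the appropriate power of $E^*$. So it is enough to treat a partition $\nu$ of $2d-d'$ with at most $d$ parts. We use induction on $d$, noting that $E\mid Y\ot E^*$ and $K\mid E\ot E^*$.

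Suppose $\nu$ has exactly $d$ parts. Then $d'\le d\le m$. The summand $Y^{\ot(d-d')}\ot E^{\ot d'}$ has degree $<p$, and it contains $T(\nu)$ since $\nu$ dominates $(2^{d-d'},1^{d'})$.

Suppose $\nu$ has fewer than $d$ parts. If it has at most one column, then $d'\ge2$ and we pass to $(d-1,d'-2)$. Otherwise let $a\ge b$ be the lengths of its last two columns, and let $\mu$ be obtained by shortening both by one. By induction it suffices to show that $T(\nu)\mid T(\mu)\ot Y$. Truncate to $\GL_a$ by (T3). Up to a power of the determinant the result is polynomial of degree $a+b<p$, so (T4) and Pieri's rule apply.

\smallskip
(c) \emph{$H$ is of type $B_2$, $p\ge13$, and the module is $N^{\ot d}\ot D^{\ot d'}$, where $D$ is the spin module.} This occurs in type $F_4$. By (a) and Lemma~\ref{l.min}, it suffices to show that $T(\nu)\mid N^{\ot d}\ot D$ for all dominant $\nu\le(d+\frac12,\frac12)$. These are the $(a,b)+(\frac12,\frac12)$ with $a\ge b\ge0$ and $a+b\le d$. We have $T(a,b)\mid N^{\ot(a+b)}$ by (a), and $D\mid N^{\ot(d-a-b)}\ot D$ because $D\mid N\ot D$ by (T4).

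\smallskip
(d) \emph{$H=\SL_2$, $p\ge7$, and the module is $Y^{\ot d}$ with $Y=T(3)$.} This occurs in type $G_2$. By (T4), $Y^{\ot2}=T(6)\oplus T(4)\oplus T(2)\oplus T(0)$ and $T(1)\mid T(2)\ot Y$. It follows that $T(n)\mid Y^{\ot d}$ whenever $d\ge2$, $0\le n\le3d$ and $n\equiv d\pmod2$.

\smallskip
(e) \emph{$H=\Sp_6$, $p\ge13$, and the module is $Y^{\ot d}$ with $Y=T(1,1,1)$.} This occurs in type $F_4$. The weights of $Y$ are $(\pm1,\pm1,\pm1)$ and the $\pm\epsilon_j$. By \cite{PRV}, the weight $\mu+\gamma$ gives a constituent of $\nabla(\mu)\ot Y$ if $\gamma$ is a weight of $Y$ and none of the $\gamma+(\la\mu,\alpha_j^\vee\ra+1)\alpha_j$ is. By (T4) we then have $T(\mu+\gamma)\mid T(\mu)\ot Y$, provided that the first two entries of $\mu$ have sum at most $5$. Starting from $Y$, this gives the steps
\begin{gather*}
111\to220,\,200,\,000;\qquad 200\to210;\qquad 220\to320;\\
210\to110,\,310,\,211;\qquad 320\to330,\,411;\qquad 211\to100,\,300;\qquad 411\to500.
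\end{gather*}
Encode a weight $(a,b,c)$ in degree $d$ by $(n_0,n_1,n_2,n_3)=(d-a,a-b,b-c,c)$. For a constituent of $Y^{\ot d}$ the $n_j$ are nonnegative and $n_0+n_2$ is even. The quadruples that give tilting summands form a monoid, which by the above contains
\begin{gather*}
0001,\quad 0020,\quad 0200,\quad 2000,\quad 1110,\quad 0120,\quad 3010,\\
1210,\quad 2101,\quad 1030,\quad 0301,\quad 4100,\quad 2300,\quad 0500.
\end{gather*}
Considering $(n_0,n_1,n_2)$ modulo $2$, one sees that these generate all quadruples with $n_0+n_2$ even, except $2100$, $0300$, $(0,1,0,n)$ and $(1,0,1,n)$. The first two have $d=3$, where (T4) applies. The other two are the weights $(d,d-1,d-1)$ and $(d-1,d-1,d-2)$, and these are not constituents. Indeed, over $\GL_3$ in characteristic zero, $\det^{-1}\ot Y$ is the sum of the Schur modules of $E^*$ for the partitions $\emptyset$, $(2)$, $(2,2)$, $(2,2,2)$. No tensor power of it contains those for $(1,1)$ or $(2,1,1)$.
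\end{proof}

\section{A double centraliser theorem for simple modules}\label{s.yes}

We return to $V=L(\lambda)$ and the schemes $M\subseteq\wt M$ of $G$. We first determine the column $Xv$ of a point of $\wt M$.

\begin{lemma}\label{l.col}
Let $\lambda$ be restricted and let $X\in\wt M(\Lambda)$ with $\la v^*,Xv\ra=1$. Then $Xv\in U^-(\Lambda)v$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the closed subscheme of $\{w\in V\mid\la v^*,w\ra=1\}$ defined by the equations
\begin{equation}\label{e.col}
\Phi(w\ot v^*)(w\ot w)=0,
\end{equation}
where $\Phi$ runs through the tensor covariants with values in $\End(V\ot V)$ such that $\Phi(e)(v\ot v)=0$. For such $\Phi$ we have $\Phi(eX)(v\ot v)=0$ by the second assertion of Lemma~\ref{l.key}. So $Xv\in\mathcal C(\Lambda)$ by the first.

The scheme $\mathcal C$ contains $v$ and is stable under $U^-$ and under the maps $\lambda(t)^{-1}t$, $t\in T$. So $K[\mathcal C]$ is positively graded and maps onto the polynomial ring $K[U^-]$. If the tangent space of $\mathcal C$ at $v$ is $\fu^-v$, then $K[\mathcal C]$ is generated by $\dim U^-$ elements and this map is an isomorphism. It therefore suffices to show that a tangent vector $c\in V(d)$, $d>0$, lies in $\fu^-v$.

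Let $\xi\in{\rm Lie}(T)$ be the element for which $\ad\xi$ acts on each $\g(j)$ by $j$. It is $L$-invariant, so $\xi=\Xi(e)$ for a tensor covariant $\Xi$, by Proposition~\ref{p.acc}. Put $w=v+\varepsilon c$, where $\varepsilon^2=0$. Then $\Xi(w\ot v^*)=\xi+\varepsilon y$ with $y\in\g(-d)$. If $y\ne0$, then $0<d<p$. So in any case $y=[x,\xi]$ for some $x\in\g(-d)$. Acting by $1-\varepsilon x\in U^-(K[\varepsilon])$ replaces $c$ by $c-xv$ and $y$ by $0$. So we may assume that $\Xi(w\ot v^*)=\xi$, and we will show that then $c=0$.

Let $\Omega\in\g\ot\g$ be the Casimir tensor and $f(z)=1-(z-1)^{p-1}$. The action of $\big(f(\ad\Xi(Y))\ot1\big)\Omega$ on $V\ot V$ defines a tensor covariant $\Phi(Y)$. Since $p>h$, the operator $f(\ad\xi)$ is the projection onto $\g(1)$. So
\[\Phi(w\ot v^*)=\Phi(e)=\Omega_1:=\sum_{\alpha\in R(1)}x_\alpha\ot x_{-\alpha}.\]
This kills $v\ot v$. The coefficient of $\varepsilon$ in \eqref{e.col} now gives $\sum_{\alpha\in R(1)}x_\alpha c\ot x_{-\alpha}v=0$. So $\g(1)c=0$ by \eqref{e.inj}, and $c=0$ by the last equality in \eqref{e.gen}.
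\end{proof}

\begin{theorem}\label{t.yes}
Let $p>h$ and $V=L(\lambda)$. Assume that $\lambda$ is restricted or that no $\lambda_i$ is divisible by $p$. Then the schemes $\wt M$ and $M$ agree outside the origin, and the double centraliser theorem holds for $V^{\ot r}$ for all large $r$.
\end{theorem}

\begin{proof}
We may assume that $\lambda\ne0$. Let $X\in\wt M(\Lambda)$ with $\la v^*,Xv\ra=1$. By Lemma~\ref{l.ideal}(ii) and its proof, it suffices to show that $X\in M(\Lambda)$.

First assume that $S=I$. Fix $r$ and let $G$ act on $A=\End(V^{\ot r})$ by left multiplication. Then $A$ is a direct sum of copies of $V^{\ot r}$, and $B=\E(V^{\ot r})$ is a submodule. By Proposition~\ref{p.acc}(ii) there is a tensor covariant $\Phi$ with values in $\Hom(A,B)$ such that $\Phi(e)$ is a $T$-equivariant projection onto $B$. Apply Lemma~\ref{l.key} to the blocks of $\Phi$. It shows that $\Phi(eX)$ restricts to a unipotent automorphism of $B_\Lambda=\Lambda\ot B$, and that
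\[X^{\ot r}B_\Lambda=X^{\ot r}\Phi(eX)B_\Lambda=\Phi(Xe)X^{\ot r}B_\Lambda\subseteq B_\Lambda.\]
As $1\in B$, we get $X^{\ot r}\in B_\Lambda$. So $\mathcal I_r$ vanishes at $X$ for all $r$.

Now assume that $\lambda$ is restricted. By Lemma~\ref{l.col} we have $Xv=u^-v$ with $u^-\in U^-(\Lambda)$. The same lemma for $V^*$ and the opposite positive system gives $v^*X=v^*u$ with $u\in U(\Lambda)$. Then $Z=(u^-)^{-1}Xu^{-1}$ lies in $\wt M(\Lambda)$ and satisfies $Ze=eZ=e$. By Lemma~\ref{l.key}, $Z^{\ot r}$ commutes with all accessible endomorphisms of $V^{\ot r}$. It remains to show that $Z\in M(\Lambda)$.

Let $\tau$ be the $L$-automorphism of $\g(-1)$ that multiplies $x_{-\alpha}$ by $(\lambda,\alpha)$. Define $j:\g(-1)\to V$ and $j':V\to\g(-1)$ by
\[j(x)=xv,\qquad j'(w)=\sum_{\alpha\in R(1)}\la v^*,x_\alpha w\ra\,\tau^{-1}x_{-\alpha}.\]
Then $j'j=1$. For $f\in\End_L(\g(-1)^{\ot d})$, the operator $j^{\ot d}fj'^{\ot d}$ is the image of an element of $(\g^{\ot2d})^L$ under the accessible map
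\[y_1\ot z_1\ot\cdots\ot y_d\ot z_d\longmapsto y_1ez_1\ot\cdots\ot y_dez_d.\]
So it is accessible, by Proposition~\ref{p.acc}(i). In particular $Z$ commutes with $jj'$. Hence $Z_1=j'Zj$ satisfies $Zj=jZ_1$ and $j'Z=Z_1j'$, and $Z_1^{\ot d}$ commutes with $\End_L(\g(-1)^{\ot d})$ for all $d$. Let $M_1$ be the closure of the image of $L$ in $\End(\g(-1))$; this image contains the nonzero scalars. By Proposition~\ref{p.levi} and Lemma~\ref{l.ideal}(i) we have $Z_1\in M_1(\Lambda)$.

Finally we recover $Z$ from $Z_1$. The operator $\Omega_1$ is accessible, and $\Omega_1(xv\ot w)=v\ot(\tau x)w$ for $x\in\g(-1)$ and $w\in V$. Since $Z\ot Z$ commutes with $\Omega_1$ and $Z_1$ commutes with $\tau$, we get $Z(xw)=(Z_1x)(Zw)$. By \eqref{e.gen} the maps
\[m_d:\g(-1)^{\ot d}\to V(d),\qquad y_1\ot\cdots\ot y_d\mapsto y_1\cdots y_dv,\]
have linear sections $s_d$. So $Z=\sigma(Z_1)$, where $\sigma:\End(\g(-1))\to\End(V)$ is the morphism $Y\mapsto\bigoplus_dm_dY^{\ot d}s_d$. For $l\in L$ we have $\sigma({\rm Ad}\,l)=\lambda(l)^{-1}l\in M$. As $M_1$ is reduced, $\sigma$ maps $M_1$ into $M$. Thus $Z\in M(\Lambda)$.
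\end{proof}

\section{The remaining simple modules}\label{s.no}

Let $q=p^a$, $a\ge1$. We write $A^{[a]}$ for the $a$-th Frobenius twist of a module $A$, and $H_a$ for the $a$-th Frobenius kernel of a group $H$. For $\SL_2$ and $0\le n_0<q$ we have
\[T(q-1+n_0+qn_1)=T(q-1+n_0)\ot T(n_1)^{[a]},\]
and the first factor restricts to the injective hull of $L(q-1-n_0)$ for $(\SL_2)_a$; see \cite[\S2]{Don}. It has nonzero invariants only if $n_0=q-1$. Since invariants of $(\SL_2)_a$ have weights divisible by $q$, we obtain:
\begin{enumerate}
\item[$(*)$] In a tilting $\SL_2$-module with all weights $<3q-2$, the $(\SL_2)_a$-invariants have weight $0$.
\end{enumerate}

\begin{theorem}\label{t.no}
Let $p>h$ and $V=L(\lambda)$. Assume that $\lambda$ is not restricted and that some, but not all, $\lambda_i$ are divisible by $p$. Then the double centraliser theorem fails for $V^{\ot r}$ for all large $r$.
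\end{theorem}

\begin{proof}
Write $\lambda=\lambda'+q\mu$ with $\lambda'$ restricted, $q=p^a$, $a\ge1$, and $S'=\{i\mid p\nmid\mu_i\}$ nonempty. By Steinberg's theorem $V=V'\ot W^{[a]}$, where $V'=L(\lambda')$ and $W=L(\mu)$. Write $v=v'\ot w$. The set $S$ is the same for $V'$ as for $V$, and \eqref{e.gen} holds for $V'$. We distinguish two cases.

\smallskip
\emph{Case 1: $S'\subseteq S$.} Choose a shortest path $i_1,\ldots,i_l,j$ in the Dynkin diagram from $S'$ to $I\setminus S$. Put $J=\{i_1,\ldots,i_l\}$, $i=i_l$ and $\gamma=\sum_{k\in J}\alpha_k$. Then $J\subseteq S$ and $J\cap S'=\{i_1\}$.

We claim that $x_{-\alpha_j}$ is injective on $(V'^{\ot r})_{r\lambda'-\beta}$ if $\beta\in\N J$ involves $\alpha_i$. First let $r=1$, and let $y$ be in the kernel. If a root $\alpha\in\N J$ involves $\alpha_i$, then $\alpha+\alpha_j$ is a root, and $x_{\alpha+\alpha_j}y=0$ by weights. Hence $x_\alpha y=0$. As $V'^*$ is generated from its lowest weight vector by the positive root vectors, the Poincar\'e--Birkhoff--Witt theorem gives $y=0$. For general $r$, the contributions of the $r$ tensor factors to $x_{-\alpha_j}y$ are distinguished by the factor in whose weight $\alpha_j$ has been subtracted. So each of them vanishes, and the claim follows from the case $r=1$.

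The weight space $(V^{\ot r})_{r\lambda-q\gamma}$ is the sum of the spaces
\[(V'^{\ot r})_{r\lambda'-q(\gamma-\gamma')}\ot(W^{\ot r})_{r\mu-\gamma'},\qquad 0\le\gamma'\le\gamma.\]
The second factor is zero unless each connected component of the support of $\gamma'$ meets $S'$, that is, unless $\gamma'$ is the sum over an initial segment of the path. If such a $\gamma'$ is not $\gamma$, then $\gamma-\gamma'$ involves $\alpha_i$. By the claim, the kernel of $x_{-\alpha_j}$ on this weight space is therefore
\[C=v'^{\ot r}\ot(W^{\ot r})_{r\mu-\gamma}.\]
So $C$ is stable under $\End_G(V^{\ot r})$. The same argument for $V^*$ shows that the sum of the other summands is stable. Thus the projection $\Pi$ onto $C$ lies in $\E''(V^{\ot r})$.

Suppose that $\Pi\in\E(V^{\ot r})$. By \eqref{e.inj} for $W$, the vector $\Pi\,x_{-\gamma}^{(q)}v^{\ot r}$ is nonzero, where $x_{-\gamma}^{(q)}$ is the divided power. It lies in the submodule generated by $v^{\ot r}$. So it equals $zv^{\ot r}$ for some $z\in\Dist(U^-\cap G_J)$ of weight $-q\gamma$. As this vector lies in $C$, we have $zv'^{\ot r}=0$. But the coordinates of $u\mapsto uv'$ generate $K[U^-\cap G_J]$. So for $r\ge ql$ every function of weight $q\gamma$ on this group is a coordinate of $u\mapsto uv'^{\ot r}$. This forces $z=0$, a contradiction.

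\smallskip
\emph{Case 2: $S'\not\subseteq S$.} Let $J$ be a connected component of $I\setminus S$ that meets $S'$, let $i\in S$ be adjacent to $J$, and let $H$ be the derived group of $G_J$. Let $Y$ be the simple $H$-module spanned by the $x_{-\alpha}$ with $\alpha\in\alpha_i+\N J$. Let $\beta$ be a root of $H$ of maximal length, and let $c$ be the largest value of $\beta^\vee$ on the weights of $Y$. If $\alpha_i$ is not longer than $\beta$, then $c=1$. Otherwise $H=\SL(E)$ and $Y=S^cE$, with $c=2$, $p\ge5$ or $c=3$, $p\ge7$. Put $m=\lceil q/c\rceil$. In all cases $2cm<3q-2$.

Let $A_n$ be the sum of the weight spaces of $V'^{\ot r}$ with weights in $r\lambda'-n\alpha_i-\N J$, and define $B_n\subseteq W^{\ot r}$ in the same way. The weights in $r\lambda-m\alpha_i-\N J$ contribute to $V^{\ot r}$ the $H$-module
\[A_m\ot B_0^{[a]}\quad\text{if }m<q,\qquad\qquad (A_m\ot B_0^{[a]})\oplus B_1^{[a]}\quad\text{if }m=q.\]
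By \eqref{e.gen}, $A_m$ and $A_m^*$ embed in direct sums of copies of $Y^{\ot m}$ and $(Y^*)^{\ot m}$ respectively. The module $Y$ is tilting for the group $\SL_2$ of $\beta$, as $c<p$. Apply $(*)$ to this group and its conjugates under the Weyl group of $H$. We find that the $H_a$-invariants in $A_m$, $A_m^*$ and $\End(A_m)$ have weight $0$ for $H$. As they form $H$-submodules, they are $H$-invariant. In particular
\[\End_H(A_m\ot B_0^{[a]})=\End_H(A_m)\ot\End_H(B_0^{[a]}).\]
Let $\pi$ be the projection of $A_m$ onto the weight space of $r\lambda'-m\alpha_i$. This weight is nonzero on $H$, so $\pi$ and its transpose kill the $H_a$-invariants. Hence $\pi\ot1$ has composite zero with all $H$-homomorphisms from or to $B_1^{[a]}$. It follows that for every $g\in H$ the operator $\pi\ot g$ on $A_m\ot B_0^{[a]}$, extended by zero, lies in $\E''(V^{\ot r})$.

Suppose that all these operators lie in $\E(V^{\ot r})$, where $r\ge2m$. Embed $Y^{\ot m}$ in $A_m$ by
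\[y_1\ot\cdots\ot y_m\longmapsto\bigotimes_{k=1}^m(y_kv'\ot v'-v'\ot y_kv')\ot v'^{\ot(r-2m)}.\]
Then $Y^{\ot m}\ot B_0^{[a]}$ is fixed pointwise by the unipotent radical $U_J$ of the standard parabolic subgroup of $J$. The algebra $\E(V^{\ot r})$ is spanned by the dense subset $U_J^-G_JU_J$ of $G$. On our subspace an element $u^-lu$ of this set acts as $l$, modulo weights outside $r\lambda-m\alpha_i+\Z J$. So each $\pi\ot g$ restricts to an element of the enveloping algebra of $H$ on $Y^{\ot m}\ot B_0^{[a]}$.

Let $y$ be a highest weight vector of $Y$. There are linear forms $\ell,\ell'$ on $Y^{\ot m}$ and a nonzero rational function $\varphi$ on the adjoint group $H_{\rm ad}$ such that
\[\ell(y^{\ot m})=1,\qquad\ell'(y^{\ot m})=0,\qquad\ell'(gy^{\ot m})=\varphi(g)^q\,\ell(gy^{\ot m}).\]
For $c=1$, take the $q$-th tensor powers of nonzero linear forms on $Y$ with values $1$ and $0$ at $y$. For $Y=S^cE$, take the forms that give the functions $g_{11}^{cm}$ and $g_{11}^{cm-q}g_{21}^q$.

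We have $B_0=(W^J)^{\ot r}$, where $W^J$ is the sum of the weight spaces of $W$ with weights in $\mu-\N J$. The simple Lie algebra of $H$ acts nontrivially on $W^J$, because $J$ meets $S'$. So $H_{\rm ad}\to{\rm PGL}(W^J)$ is a closed immersion. For all large $r$ we can therefore write $\varphi=\psi'/\psi$ with nonzero matrix coefficients $\psi,\psi'$ of $B_0$. The identity
\[\ell'(gy^{\ot m})\,\psi(g)^q=\ell(gy^{\ot m})\,\psi'(g)^q\]
is linear in the operator by which $g$ acts on $Y^{\ot m}\ot B_0^{[a]}$. So it holds on the enveloping algebra. At $\pi\ot g$ it reads $0=\psi'(g)^q$. This holds for all $g\in H$, a contradiction.
\end{proof}

\begin{remarks}
1. Both $\E$ and $\E''$ take outer tensor products to tensor products. So Theorems~\ref{t.yes} and~\ref{t.no} decide the question for all simple modules of a connected reductive group whose simple factors have Coxeter numbers less than $p$.

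2. If no $\lambda_i$ is divisible by $p$, then the double centraliser theorem also holds, for large $s$, for the module $\bigoplus_{r\le s}V^{\ot r}$ considered by Weyl and Tange. This module has the same indecomposable summands as $(V\oplus K)^{\ot s}$. Lemma~\ref{l.key} and the first part of the proof of Theorem~\ref{t.yes} apply to the tensor powers of $V\oplus K$. They show that the two schemes of $V\oplus K$, whose points are pairs $(X,t)$, agree where $X\ne0$. There are no points with $X=0$ and $t\ne0$, since $V^{\ot\dim V}$ contains a nonzero invariant. We do not know whether the same statement holds for all restricted $\lambda$.

3. Theorem~\ref{t.yes} does not extend to all $r$, however large $p$ is. Let $G=\SL_3$, with Chevalley generators $e_i,f_i$, and let $\lambda_1=\lambda_2=(p-1)/2$; compare \cite{BDM}. The vector $f_1f_2v+f_2f_1v$ is killed by $e_1$ and $e_2$, so it is zero. The primitive vectors $z_i=f_iv\ot v-v\ot f_iv$ therefore satisfy $f_2z_1=-f_1z_2\ne0$. So every $G$-endomorphism of $V\ot V$ multiplies $z_1$ and $z_2$ by the same scalar. The map that sends $z_1$ to $z_2$, and kills $f_1(v\ot v)$ and all other weight spaces, thus lies in $\E''(V\ot V)$. It does not preserve the submodule generated by $z_1$.

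4. Some hypothesis on $p$ is needed in Theorem~\ref{t.yes}. Let $p=2$ and let $V=Kv\oplus V(1)\oplus V(2)$ be the natural module in type $D_n$, $n\ge4$. Take an orthogonal transformation $g$ of $V(1)$ outside $\SO_{2n-2}$, and put $Z={\rm diag}(1,\varepsilon g,\varepsilon^2)$, where $\varepsilon^3=0$. The $\SO_{2n-2}$-invariant tensors of degree at most $4$ on the tilting module $V(1)$ are spanned by products of the bilinear form, by comparison of dimensions with characteristic zero. So they are $g$-invariant, and $Z\in\wt M(K[\varepsilon])$. The Dickson invariant is given by a quadratic form $D\in\mathcal I_2$ with $D(Z)=\varepsilon^2$. Hence $\la v^*,Xv\ra^{r-2}D\notin\wt{\mathcal I}_r$, and the double centraliser theorem fails for all $r\ge2$.
\end{remarks}

\end{document}
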